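\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Steady states of driven Yang--Baxter circuits]
{Exact Steady States and Density Large Deviations of Boundary Driven
Yang--Baxter Circuits of Cominuscule Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}
A few boundary driven quantum chains, all based on algebras of type $A$, are known to have matrix product steady states. We construct such states for the Yang--Baxter circuits attached to any multiple of a cominuscule weight of any simple Lie algebra, with the two ends reset to arbitrary coherent states. Orthogonal, symplectic, $E_6$ and $E_7$ circuits are included. For antipodal resets we prove a large deviation principle for the magnetization profile. Its rate function is nonlocal and depends on the algebra and the representation only through an overall factor.

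\section{Introduction}\label{sec:intro}

A quantum chain coupled to different baths at its ends has a steady state that carries a current. Integrability of the bulk does not in general make this state computable. An exact solution for the $XXZ$ chain was found by Prosen \cite{P11}. It has the form $\Omega\Omega^\dagger$, where $\Omega$ is a product of $L$ operators evaluated between two vectors of an infinite dimensional auxiliary space \cite{KPS,P15}.

Solutions of this form were later obtained for the Hubbard chain \cite{P14}, and for the vector representations of $sl_n$ and $gl(n|m)$ with particular dissipators \cite{IZ,IP,I}. In discrete time they are known for qubit circuits \cite{VZP}, including the $XXZ$ and $XYZ$ circuits whose ends are reset to pure states \cite{PP,ZPP}. The bulk equation always follows from the Yang--Baxter equation, whereas the boundary equations have been solved model by model. Ilievski and \v{Z}unkovi\v{c} \cite{IZ} posed the problem of finding systematically the solutions that belong to a given bulk interaction. We know of none in the literature outside type $A$.

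In this paper we solve the boundary equations for all Lie types that have a cominuscule weight. Two observations are used. First, if the outgoing and incoming $L$ operators are related by crossing, the partial trace at the boundary cannot distinguish them. Second, at a fusion point the $L$ operator sends special auxiliary vectors to a fixed physical state. Both conditions hold for a unitary gate once the auxiliary weight is made complex. This gives a steady state for every pair of coherent resets (Theorem \ref{th:main}). We do not classify all solvable baths, and mixed reset states are not covered.

The solution is explicit enough to yield the large deviations of the magnetization profile (Theorem \ref{th:ldp}). This is a quantum counterpart of the Derrida--Lebowitz--Speer functional \cite{DLS}. For the spin $\frac12$ Lindblad chain, the mean profile and correlation functions were studied in \cite{P11,BP}. The large deviation principle appears to be new even for qubits.

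Section \ref{sec:scheme} isolates three conditions that produce a steady state. Section \ref{sec:R} collects the properties of the $R$ matrices that we need. Section \ref{sec:L} constructs the $L$ operators and the boundary vectors. The main theorem is proved in Section \ref{sec:main} and the large deviation principle in Section \ref{sec:ldp}. Appendix \ref{sec:app} contains the formulas on Jack polynomials used there.

\section{Driven circuits and matrix products: General scheme}\label{sec:scheme}

Let $V$ be a finite dimensional Hilbert space, $U$ a unitary operator on $V\otimes V$, and $v_L,v_R\in V$ unit vectors. Fix an odd $n\ge3$. To \emph{reset} a site of $V^{\otimes n}$ to $v$ means to trace it out and replace it by $|v\rangle\langle v|$. Define two channels on $\End(V^{\otimes n})$:
\begin{itemize}
\item $\Phi_R$ applies $U$ to the sites $(1,2),\dots,(n-2,n-1)$ and resets site $n$ to $v_R$;
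\item $\Phi_L$ applies $U$ to the sites $(2,3),\dots,(n-1,n)$ and resets site $1$ to $v_L$.
\end{itemize}
A \emph{steady state} is a density matrix fixed by $\Phi=\Phi_L\Phi_R$.

Let $F=\bigoplus_{j\ge0}F_j$ be a graded space with $\dim F_j<\infty$, and let $L^\pm\in\End(F\otimes V)$ change the degree in $F$ by a bounded amount. Take $\langle\chi_L|\in F_0^*$ and $|\chi_R\rangle\in\prod_jF_j$. Then
\begin{equation}\label{Omega}
\Omega_\pm=\langle\chi_L|\,L_1^\pm L_2^\mp L_3^\pm\cdots L_n^\pm\,|\chi_R\rangle\in\End(V^{\otimes n})
\end{equation}
is a finite sum. The subscript of $L$ indicates the copy of $V$ on which it acts. Consider the following conditions.
\begin{enumerate}
\item[(A)] $U_{12}L_1^-L_2^+=L_1^+L_2^-U_{12}$.
\item[(B)] $L^-=(L^+)^t$, where $t$ is a linear map of $\End V$ preserving $\tr(XY^\dagger)$.
\item[(C)] The $\End V$-valued components of $\langle\chi_L|L^-$ have range in $\C v_L$. Those of $L^+|\chi_R\rangle$ have range in $\C v_R$.
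\end{enumerate}

\begin{proposition}\label{pr:scheme}
Under {\rm(A)--(C)} one has $\Phi_R(\Omega_-\Omega_-^\dagger)=\Omega_+\Omega_+^\dagger$ and $\Phi_L(\Omega_+\Omega_+^\dagger)=\Omega_-\Omega_-^\dagger$.
\end{proposition}

\begin{proof}
By (A), conjugation by the gates of $\Phi_L$ turns $\Omega_+$ into
\[
\langle\chi_L|L_1^+L_2^+L_3^-\cdots L_n^-|\chi_R\rangle=\sum_aX_a\otimes Y_a ,
\]
where the $X_a\in\End V$ are the components of $\langle\chi_L|L^+$. By (B), $\Omega_-=\sum_aX_a^t\otimes Y_a$. By (C) and (B),
\[
X_a^t(X_b^t)^\dagger=\tr\bigl(X_a^t(X_b^t)^\dagger\bigr)\,|v_L\rangle\langle v_L|
=\tr(X_aX_b^\dagger)\,|v_L\rangle\langle v_L| .
\]
Tensoring with $Y_aY_b^\dagger$ and summing gives the second identity. The first is proved in the same way at site $n$.
\end{proof}

\section{$R$ matrices for cominuscule representations}\label{sec:R}

Let $\g$ be a complex simple Lie algebra, $G$ its simply connected group and $K\subset G$ a compact form. Normalize the invariant form so that long roots have square length $2$. Let $\alpha$ be a simple root with coefficient $1$ in the highest root, and $\omega$ the corresponding fundamental weight. Then $\alpha$ is long. The element $\omega^\sharp\in\g$ dual to $\omega$ defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_{\pm1}$ abelian.

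Let $V_m$ be the irreducible module of highest weight $m\omega$, with a $K$-invariant inner product and a unit highest vector $v_m$. Its $\g_1$-invariants are the multiples of $v_m$. The vectors in $\C^\times G\,v_m$ are called \emph{coherent}.

We say that $(\g,\omega)$ is of \emph{tube type} if $V_1$ is self-dual. The cases are listed below with two constants $r,\theta$.
\begin{center}
\begin{tabular}{c|ccccc}
$\g$ & $sl_{2r}$ & $so_p\ (p\ge5)$ & $sp_{2r}$ & $so_{4r}$ & $E_7$\\ \hline
$V_1$ & $\Lambda^r\C^{2r}$ & $\C^p$ & $\Lambda_0^r\C^{2r}$ & half-spin & $\C^{56}$\\
rank $r$ & $r$ & $2$ & $r$ & $r$ & $3$\\
$\theta$ & $1$ & $(p-4)/2$ & $1/2$ & $2$ & $4$
\end{tabular}
\end{center}
In these cases we set $\kappa=1+(r-1)\theta$, which equals half the dual Coxeter number $h^\vee$.

Let $C=\sum_ax_a\otimes x^a$ be the Casimir tensor. For $x\in\g$ write $x_i$ for its action on a tensor factor labeled $i$, and put $b_{ij}=\frac12[C_{ij},x_i]=-b_{ji}$. We use the following known facts \cite{Dr,CP,Ch,ZGB}. Each $V_m$ extends to a module over the Yangian, and $V_m\otimes V_l$ is multiplicity free. There are rational functions $R^{m,l}(u)\in\End_\g(V_m\otimes V_l)$ that fix $v_m\otimes v_l$ and satisfy
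\begin{gather}
R(u)(ux_1-b_{12})=(ux_1+b_{12})R(u)\qquad(x\in\g),\label{int}\\
R_{01}(u_1)R_{02}(u_2)R_{12}(u_2-u_1)=R_{12}(u_2-u_1)R_{02}(u_2)R_{01}(u_1).\label{ybe}
\end{gather}

\begin{lemma}\label{le:unique}
For generic $u$, and for every $u\ge0$, the $\g$-invariant solutions of \eqref{int} are the multiples of $R(u)$. Moreover $R(u)$ is regular for $u\ge0$, unitary for imaginary $u$, and $R(\infty)=1$.
\end{lemma}

\begin{proof}
Let $P_\mu$ project onto the component of highest weight $\mu$, where $C$ acts by $c_\mu$. For a solution $\sum_\mu s_\mu P_\mu$, equation \eqref{int} says that
\begin{equation}\label{ratio}
(u+\delta)s_\mu=(u-\delta)s_\lambda,\qquad \delta=\tfrac12(c_\lambda-c_\mu),
\end{equation}
whenever $P_\lambda x_1P_\mu\ne0$ for some $x$.

Let $E_\mu$ be the $\g_0$-module of $\g_1$-invariants in the component $\mu$. If $\mu\neq(m+l)\omega$, the $\g_0$-map $x\otimes\eta\mapsto x_1\eta$ on $\g_1\otimes E_\mu$ is nonzero. Its image consists of $\g_1$-invariants because $\g_1$ is abelian. Hence \eqref{ratio} applies with some $\lambda=\mu+\beta$, where $\beta$ is a positive root, and then $\delta>0$. By induction each $s_\mu$ is $s_{(m+l)\omega}$ times a product of factors $(u-\delta)/(u+\delta)$ with $\delta>0$.
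\end{proof}

Fix $k\ge1$ and put $V=V_k$, $v=v_k$. Let $\bar v$ be a unit lowest vector of $V$ and let $P$ be the flip of $V\otimes V$. The gate of our circuit is
\begin{equation}\label{gate}
U=P\,R^{k,k}(i\tau),\qquad \tau\in\mathbb R\setminus\{0\}.
\end{equation}

In the rest of this section and in the next we assume tube type. Let $t$ be the transposition of $\End V$ with respect to the invariant bilinear form $B$, so that $x^t=-x$ for $x\in\g$. Since $B$ identifies $V$ with $V^*$ by a multiple of a unitary map, $t$ preserves $\tr(XY^\dagger)$. The next two lemmas are forms of the standard crossing and fusion relations \cite{KRS}. We include proofs to fix the arguments.

\begin{lemma}\label{le:cross}
$R^{m,k}(u)^t$ is a scalar multiple of $R^{m,k}(-u-\kappa)$ for generic $u$.
\end{lemma}

\begin{proof}
The operator $R'=R(u)^t$ is $\g$-invariant. Transposing \eqref{int} in the second factor gives
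\[
uR'x_1+\tfrac12\sum_ax^a_2R'[x_a,x]_1=ux_1R'-\tfrac12\sum_a[x_a,x]_1R'x_2^a .
\]
Move $x_2^a$ across $R'$ by means of $[x_2^a,R']=-[x_1^a,R']$. Then use
\[
\sum_ax^a[x_a,x]=-\sum_a[x_a,x]x^a=h^\vee x,\qquad
\sum_ax^a\otimes[x_a,x]=-\sum_a[x_a,x]\otimes x^a .
\]
The terms with $R'$ between two operators of the first factor cancel. What remains is
\[
R'\bigl((u+\kappa)x_1+b_{12}\bigr)=\bigl((u+\kappa)x_1-b_{12}\bigr)R' ,
\]
which is \eqref{int} at $-u-\kappa$.
\end{proof}

For $m>k$ let $\iota:V_m\to V_{m-k}\otimes V$ be the embedding with $\iota v_m=v_{m-k}\otimes v$, and let $\pi=\iota^\dagger$.

\begin{lemma}\label{le:fusion}
$R^{m,k}\bigl(\frac{m-k}2\bigr)=(\pi\otimes1)(1\otimes P)(\iota\otimes1)$.
\end{lemma}

\begin{proof}
Label the factors of $V_{m-k}\otimes V\otimes V$ by $1,2,3$. Put $u=\frac{m-k}2$ and $\Pi=\iota\pi$, acting on the factors $1,2$. We claim that
\begin{equation}\label{cartan}
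b_{12}\Pi=\bigl(ux_2-\tfrac k2x_1\bigr)\Pi,\qquad
-\Pi b_{12}=\Pi\bigl(ux_2-\tfrac k2x_1\bigr).
\end{equation}
The second relation is the adjoint of the first. By covariance in $x$, it suffices to test the first on $v_{m-k}\otimes v$. For $x\in\g_0\oplus\g_1$ both sides vanish there. For $x\in\g_{-1}$ write $b_{12}=\frac12\sum_a[x_a,x]\otimes x^a$. The terms with $x_a\in\g_1$ give $ux_2$, and those with $x_a\in\g_0$ give $-\frac k2x_1$. This proves \eqref{cartan}.

Now insert $\Pi P_{23}\Pi$ into \eqref{int}. The two sides are
\[
\Pi(ux_1+ux_3-b_{12}+b_{23})P_{23}\Pi
\quad\text{and}\quad
\Pi(ux_1+ux_2+b_{13}+b_{23})P_{23}\Pi .
\]
By \eqref{cartan} and $b_{13}P_{23}=P_{23}b_{12}$, both equal
\[
\Pi\bigl(u(x_1+x_2+x_3)-\tfrac k2x_1+b_{23}\bigr)P_{23}\Pi .
\]
The highest vector is fixed, so Lemma \ref{le:unique} applies.
\end{proof}

\section{$L$ operators and special vectors}\label{sec:L}

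We continue the operator of Lemma \ref{le:fusion} to complex $m$. Interpolation in the highest weight is a familiar device; see \cite{HJ,FKT}, and \cite{CDS} for factorized $L$ operators in rank one.

Let $F$ be the space of polynomials on $\g_1$, graded by degree. Embed $V_m$ in $F$ by $\xi\mapsto\langle v_m|e^z|\xi\rangle$. Then $v_m$ becomes $1$, the covector $\langle v_m|$ becomes evaluation at $0$, and $\pi$ becomes multiplication of polynomials. The degrees in $V$ range from $0$ to
\[
N=rk .
\]
For $\zeta\in\g_1$ put
\[
H_\zeta(z)=H(z,\zeta)=\langle v_1|e^ze^{\zeta^\dagger}|v_1\rangle .
\]
The coherent vector $e^{\zeta^\dagger}v_m$ becomes $H_\zeta^m$. Therefore
\begin{equation}\label{iota}
\iota(H_\zeta^m)=H_\zeta^{m-k}\otimes H_\zeta^k .
\end{equation}

We quote the Faraut--Kor\'anyi expansion \cite{FK1,FK2}. Under the group $K_0\subset K$ with complexified Lie algebra $\g_0$, one has $F=\bigoplus_\lambda F_\lambda$. The sum runs over partitions with at most $r$ parts, and the $F_\lambda$ are irreducible, inequivalent and of degree $|\lambda|$. If $K_\lambda$ is the Fischer reproducing kernel of $F_\lambda$, then for all $m\in\C$
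\begin{equation}\label{FK}
H(z,\zeta)^m=\sum_\lambda(-1)^{|\lambda|}(-m)_\lambda K_\lambda(z,\zeta),\qquad
(\nu)_\lambda=\prod_{i=1}^r\prod_{j=0}^{\lambda_i-1}\bigl(\nu-(i-1)\theta+j\bigr).
\end{equation}
In particular $V_m$ contains all polynomials of degree at most $m$ when $m$ is a positive integer.

For non-real $m$ no coefficient in \eqref{FK} vanishes. Comparing Taylor coefficients in $\bar\zeta$, we see that \eqref{iota} defines a unique map $\iota:F\to F\otimes V$, which preserves the total degree. Each matrix element is rational in $m$ with only real poles. It agrees with the finite dimensional one at all large integers $m$. Define
\begin{equation}\label{L}
L^+=(\pi\otimes1)(1\otimes P)(\iota\otimes1),\qquad L^-=(L^+)^t,\qquad m=k-\kappa-i\tau ,
\end{equation}
where $\pi$ is multiplication. Our special vectors are
\begin{equation}\label{chi}
\langle\chi_L|=\text{evaluation at }0,\qquad |\chi_R\rangle=H_\zeta^m .
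\end{equation}

\begin{proposition}\label{pr:ABC}
The data \eqref{gate}, \eqref{L}, \eqref{chi} satisfy {\rm(A)--(C)} with $v_L=\bar v$ and $v_R\propto e^{\zeta^\dagger}v$. Moreover $\Omega_-\ne0$.
\end{proposition}

\begin{proof}
Condition (B) holds by definition.

\smallskip
$\bullet$ \emph{Proof of} (A). Let $m$ be a large integer. In \eqref{ybe} take $u_1=u$ and $u_2=-u'-\kappa$, and replace $R_{02}(u_2)$ by $R_{02}(u')^t$ using Lemma \ref{le:cross}. Let $u,u'\to\frac{m-k}2$ and multiply by $P_{12}$ from the right. Since $R^{k,k}$ commutes with $P$, Lemma \ref{le:fusion} gives
\[
L_1^+L_2^-\,PR^{k,k}(k-m-\kappa)=PR^{k,k}(k-m-\kappa)\,L_1^-L_2^+ .
\]
Each matrix element of this relation is rational in $m$, so it holds identically. At the value of $m$ in \eqref{L} all factors are regular and $k-m-\kappa=i\tau$.

\smallskip
$\bullet$ \emph{Proof of} (C). By \eqref{iota}, $L^+(H_\zeta^m\otimes\psi)=(H_\zeta^{m-k}\psi)\otimes H_\zeta^k$ for $\psi\in V$. This is the condition at the right end.

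For $f\in F$ put $\xi_f=(\langle\chi_L|\otimes1)\iota f\in V$. Since $\psi(0)=\langle v|\psi\rangle$, we have
\begin{equation}\label{left}
\langle\chi_L|L^+|f\rangle=|\xi_f\rangle\langle v| .
\end{equation}
The covector $\langle v|$ is proportional to $B(\bar v,\cdot)$. Hence the transpose of \eqref{left} has range in $\C\bar v$.

\smallskip
$\bullet$ \emph{Proof of} $\Omega_-\neq0$. By \eqref{left}, taking the diagonal element of $\langle\chi_L|L^+$ at $v$ gives back $\langle\chi_L|$. The same holds for $\langle\chi_L|L^-$ at $\bar v$. So the diagonal element of $\Omega_-$ at $\bar v\otimes v\otimes\cdots\otimes\bar v$ is $H_\zeta(0)^m=1$.
\end{proof}

\begin{example}
For $sl_2$ and $k=1$ we have $H=1+z\bar\zeta$, $m=-i\tau$ and $U=(1+i\tau P)/(1+i\tau)$. In the basis $v,\bar v$,
\[
L^+=\begin{pmatrix}1-z\partial/m&z(1-z\partial/m)\\ \partial/m&z\partial/m\end{pmatrix},
\]
and $L^-$ is the adjugate matrix. For $n=3$ and $\zeta=0$ one finds
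\[
\Omega_-\Omega_-^\dagger\propto|\bar v\rangle\langle\bar v|\otimes
U\bigl(\sigma\otimes|v\rangle\langle v|\bigr)U^\dagger,\qquad
\sigma=\operatorname{diag}(1,\,1+\tau^2).
\]
Its stationarity is easily checked by hand.
\end{example}

\section{Main theorem}\label{sec:main}

In tube type, call two coherent vectors \emph{opposite} if $B(v_L,v_R)\ne0$. This is the generic position. The group $K$ is transitive on coherent lines and commutes with $U$. An opposite pair may therefore be rotated to
\begin{equation}\label{normal}
v_L=\bar v,\qquad v_R\propto e^{\zeta^\dagger}v\qquad(\zeta\in\g_1).
\end{equation}

\begin{theorem}\label{th:main}
Let $\omega$ be a cominuscule weight of a simple Lie algebra $\g$, let $k\ge1$, and let $U$ be the gate \eqref{gate}. Let $v_L,v_R\in V_k$ be any coherent unit vectors.
\begin{enumerate}
\item[(i)] If $(\g,\omega)$ is of tube type and $v_L,v_R$ are as in \eqref{normal}, then
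\begin{equation}\label{rho}
\rho=\frac{\Omega_-\Omega_-^\dagger}{\tr\Omega_-\Omega_-^\dagger}
\end{equation}
is a steady state, where $\Omega_-$ is given by \eqref{Omega}, \eqref{L} and \eqref{chi}.
\item[(ii)] In general, suppose that $v_L,v_R$ are not proportional. After a rotation by $K$, they form an opposite pair in the module $V'=U(\g')v$ of a tube type subalgebra $\g'$. The state \eqref{rho} built from $\g'$ is then a steady state of the original circuit.
\item[(iii)] For given $n,v_L,v_R$, the steady state is unique for all but finitely many $\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $v_L$ and $v_R$ are proportional, the product state is steady. In case (i), only polynomials of degree at most $Nj$ contribute on the bond $(j,j+1)$. Thus the bond dimension of $\Omega_-$ is at most $\binom{Nn+d}{d}$ with $d=\dim\g_1$, a polynomial in $n$. For the half-spin representation of $so_{2p}$, a site consists of $p$ fermionic modes, and the coherent vectors are all the pure Gaussian states of the given parity.
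\end{remark}

\begin{proof}
$\bullet$ \emph{Proof of} (i). Combine Propositions \ref{pr:scheme} and \ref{pr:ABC}.

\smallskip
$\bullet$ \emph{Proof of} (ii). We use the classification of $G$-orbits on pairs of distinct coherent lines \cite{RRS,CMP}. Each orbit contains a pair $(\C\bar v',\C v)$ with $\bar v'$ the lowest vector of $V'=U(\g')v$. Here $\g'$ belongs to a connected Dynkin subdiagram that contains $\alpha$ and is of tube type. The subdiagrams that occur are:
\begin{itemize}
\item $A_{2j-1}$ in type $A$;
\item $A_1$ and the whole diagram for the vector representation of $so_p$;
\item $C_j$ in type $C$;
\item $A_1$ and $D_{2j}$ $(j\ge2)$ for half-spin representations;
\item $A_1,D_5$ for $E_6$, and $A_1,D_6,E_7$ for $E_7$.
\end{itemize}
Let $Q$ be the standard parabolic subgroup of this subdiagram. It preserves $V'$ and acts on it through scalars and the group of $\g'$. Since $G=KQ$, a rotation by $K$ makes $v_L,v_R$ an opposite pair in $V'$.

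The space $V'\otimes V'$ consists of the vectors whose weights differ from $2k\omega$ by roots of $\g'$. It is therefore preserved by $R^{k,k}$. On it, $C$ equals the Casimir tensor of $\g'$ plus a constant, and the normalizations agree because $\alpha$ is long. By \eqref{int} and Lemma \ref{le:unique}, $U$ restricts to the gate of $\g'$. Hence $\Phi$ restricts to the channel of $\g'$ on operators supported in $V'^{\otimes n}$, and (i) applies.

\smallskip
$\bullet$ \emph{Proof of} (iii). Let $\Phi_0$ be the restriction of $\Phi$ to traceless operators. The function $\det(1-\Phi_0)$ is rational in $\tau$. As $\tau\to\infty$ the gate tends to $P$. In that limit the content of every site is carried to an end and traced out within $n$ periods, so $\Phi_0$ becomes nilpotent. The determinant thus tends to $1$ and has finitely many zeros. Away from them the difference of two steady states vanishes.
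\end{proof}

\section{Large deviations of the profile}\label{sec:ldp}

Assume tube type and take $\zeta=0$, so that $v_L=\bar v$ and $v_R=v$. Measure the degree $d_j\in\{0,\dots,N\}$ at each site in the state \eqref{rho}. The magnetization $\omega^\sharp$ at site $j$ is $N/2-d_j$. Define $X_n\in C[0,1]$ by linear interpolation of
\[
X_n(j/n)=\frac1{Nn}\sum_{i\le j}d_i .
\]
Put $h(p)=p\log p+(1-p)\log(1-p)$. For $X,Y\in C[0,1]$ write $s=X-Y$ and
\begin{equation}\label{functional}
\mathcal F(X,Y)=\int_0^1\bigl(h(X')+h(Y')-2\log s\bigr)\,dx .
\end{equation}
This formula applies when $X,Y$ are Lipschitz with $X(0)=Y(0)=0$, $0\le X',Y'\le1$, $s\ge0$ and $s(1)=0$. Otherwise we set $\mathcal F=\infty$. The functional $\mathcal F$ is convex and has compact level sets.

\begin{theorem}\label{th:ldp}
As $n\to\infty$, $X_n$ satisfies a large deviation principle in $C[0,1]$ with speed $n$ and rate function
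\[
I(X)=N\Bigl(\inf_Y\mathcal F(X,Y)-2-2\log\frac\pi2\Bigr).
\]
The only zero of $I$ has $X'(x)=\frac12(1+\cos\pi x)$.
\end{theorem}

\begin{remark}
The rate function does not depend on $\tau$. It depends on $\g$, $\omega$ and $k$ only through $N=rk$. Writing a stationary measure as the marginal of two reweighted walks is an idea from the open exclusion process \cite{DEL}.
\end{remark}

\begin{proof}
We use the notation of Appendix \ref{sec:app}.

\smallskip
$\bullet$ \emph{Path representation.} Choose a homogeneous orthonormal basis $\{\psi_a\}$ of $V$ and put $D_a=(1\otimes\langle\psi_a|)\iota$. The entries of $L^+$ are $L^+_{ab}=\psi_bD_a$. Up to unitary changes of basis, those of $L^-$ are the same with input and output exchanged and with the degree $d$ replaced by $N-d$.

Sum the squared moduli of the entries of $\Omega_-$. Each site then contributes the operator $\mathsf M\mathsf D$ on polynomials in $z,\bar z$, where
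\[
\mathsf D=\sum_aD_a\otimes\overline{D_a},\qquad
\mathsf M=\sum_b|\psi_b(z)|^2=H(z,z)^k .
\]
Both operators preserve the $K_0$-invariant polynomials, which have the basis $\{\varphi_\lambda\}$. By \eqref{pieri},
\[
\mathsf M\varphi_\mu=2^N\sum_\lambda p^k(\mu,\lambda)\varphi_\lambda .
\]

To compute $\mathsf D$, note that \eqref{iota} gives $\mathsf D|H_\zeta^m|^2=H(\zeta,\zeta)^k|H_\zeta^{m-k}|^2$. By \eqref{FK}, \eqref{kernel} and Schur orthogonality, the average of $|H_\zeta(z)^m|^2$ over the $K_0$-orbit of $\zeta$ is
\[
\sum_\lambda \dim F_\lambda\; w_m(\lambda)\,\varphi_\lambda(z)\varphi_\lambda(\zeta),\qquad
w_m(\lambda)=\frac{|(-m)_\lambda|^2}{(\kappa)_\lambda^2}.
\]
Compare the coefficients of $\varphi_\lambda(\zeta)$ and use \eqref{reverse}. The result is
\[
\mathsf D\varphi_\lambda=2^N\sum_{\mu:\ \mu_r\ge0}p^k\bigl(\lambda,\mu+(k^r)\bigr)\,
W(\lambda,\mu)\,\varphi_\mu,\qquad
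W(\lambda,\mu)=\frac{w_{m-k}(\mu)}{w_m(\lambda)} .
\]

Consider therefore the Markov chain
\[
\emptyset=\lambda^n\to\mu^n\to\lambda^{n-1}\to\cdots\to\mu^1\to\lambda^0
\]
on signatures. Its downward moves have kernel $p^k(\lambda,\mu+(k^r))$ and its upward moves have kernel $p^k$. Let $\delta_j$ and $\upsilon_j$ be the sizes of the downward and upward moves at site $j$. Put $(d_j,d_j')=(\delta_j,\upsilon_j)$ for even $j$, and $(d_j,d_j')=(N-\upsilon_j,N-\delta_j)$ for odd $j$. By Lemma \ref{le:walk}, all the $d_j$ and $d'_j$ are independent with law $\mathrm{Bin}(N,\frac12)$.

Up to normalization, the measured degrees have the law of $(d_j)$ reweighted by
\begin{equation}\label{weight}
4^{Nn}\,\mathbf 1(\lambda^0=\emptyset)\prod_{j=1}^n\mathbf 1(\mu^j_r\ge0)\,W(\lambda^j,\mu^j).
\end{equation}
Define $Y_n$ from $(d_j')$ in the same way as $X_n$, and put $s_n=X_n-Y_n$. On the support of \eqref{weight} we have $|\lambda^j|=Nn\,s_n(j/n)$.

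Since $-m=\kappa-k+i\tau$ with $\tau\neq0$, no $w_m(\lambda)$ or $w_{m-k}(\mu)$ vanishes. Stirling's formula gives, uniformly over the possible moves,
\begin{equation}\label{stirling}
\log W(\lambda,\mu)=\log c_0+2k\sum_{i=1}^r\log(1+\lambda_i)+O\Bigl(\frac1{1+\lambda_r}\Bigr)
\end{equation}
with a constant $c_0>0$.

Let $\nu_n$ be the law of $(X_n,Y_n)$ weighted by \eqref{weight} and divided by $c_0^n(kn)^{2Nn}$. We show that $\nu_n$ satisfies the large deviation bounds with rate $N\mathcal F$. Normalizing and projecting to $X$ then proves the theorem, once the minimum of $\mathcal F$ is known.

\smallskip
$\bullet$ \emph{The minimum.} Put $X_*'=\cos^2(\pi x/2)$ and $Y_*'=1-X_*'$, so that $s_*=\pi^{-1}\sin\pi x$. The function $g=h'(X_*')=-h'(Y_*')$ satisfies $g'=-2/s_*$. By convexity of $h$ and $-\log$,
\[
\mathcal F(X,Y)-\mathcal F(X_*,Y_*)\ge\int_0^1\Bigl(g\,(s-s_*)'-\frac{2(s-s_*)}{s_*}\Bigr)dx=0 .
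\]
In the integration by parts the boundary terms are $O(x\log x)$ at distance $x$ from an end, so they vanish. Strict convexity of $h$ makes the minimizer unique. Finally, $\int h(X_*')=1-2\log2$ and $\int\log s_*=-\log2\pi$. Hence $\min\mathcal F=2+2\log(\pi/2)$.

\smallskip
$\bullet$ \emph{Upper bound.} By \eqref{stirling} and the inequality of arithmetic and geometric means, $W(\lambda,\mu)\le c_0(|\lambda|/r+A)^{2N}$ for a constant $A$. Thus for each $\varepsilon>0$,
\[
\frac{\prod_jW(\lambda^j,\mu^j)}{c_0^n(kn)^{2Nn}}\le
\exp\Bigl(2Nn\int_0^1\log(s_n+\varepsilon)\,dx+O_\varepsilon(1)\Bigr).
\]
By Mogulskii's theorem \cite{DZ}, the unweighted pair $(X_n,Y_n)$ has rate $N\int(h(X')+h(Y')+2\log2)$. Apply the upper bound in Varadhan's lemma on the closed set $\{s\ge0,\ s(1)=0\}$. Then let $\varepsilon\downarrow0$, using compactness of the level sets. The factor $4^{Nn}$ cancels the term $2\log2$.

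\smallskip
$\bullet$ \emph{Lower bound.} Suppose $\mathcal F(X,Y)<\infty$. By convexity we may mix $(X,Y)$ with a small multiple $\eta$ of the minimizer. So we assume that $s\ge\eta s_*$ and that $s(x)<\min(x,1-x)$ on $(0,1)$. Fix a small $\delta>0$ and then a much smaller $\varepsilon>0$. We select paths in three stages, reading from right to left.

On $[1-\delta,1]$, increase every part by $k$ per site until the size is $Nn\,s(1-\delta)+O(1)$, and then stay put.

On $[\delta,1-\delta]$, require the increments of $(X_n,Y_n)$ to stay within $\varepsilon$ of those of $(X,Y)$. By Mogulskii's theorem this has probability at least
\[
\exp\Bigl(-Nn\int_\delta^{1-\delta}\bigl(h(X')+h(Y')+2\log2\bigr)dx-o(n)\Bigr).
\]
Given the sizes of all steps, Lemma \ref{le:walk} shows that $\lambda_1-\lambda_r=O(n^{2/3})$ throughout, with probability tending to $1$. Every part is then $kn\,(s+O(\varepsilon))+o(n)$, which is positive. By \eqref{stirling}, this stage contributes at least $\exp\bigl(2Nn\int_\delta^{1-\delta}\log s\,dx-O_{\delta,\eta}(\varepsilon)n-o(n)\bigr)$ to the normalized product of the $W$'s.

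On $[0,\delta]$, first stay put. Then lower every positive part at the maximal rate, timed so as to reach $\emptyset$ at the left end. This is possible because $s(\delta)<\delta$.

Every move in the first and last stages has probability bounded below, by Lemma \ref{le:walk}. By \eqref{stirling}, these two stages together cost a factor at least $\exp\bigl(-Cn\delta\log\frac1{\eta\delta}-o(n)\bigr)$. The selected paths stay within $O(\delta+\varepsilon)$ of $(X,Y)$. Letting $n\to\infty$, then $\varepsilon\to0$, then $\delta\to0$ and finally $\eta\to0$ gives the lower bound.
\end{proof}

\appendix
\section{Jack polynomials and a random walk}\label{sec:app}

Let $\varphi_\lambda(x_1,\dots,x_r)$ be the Jack polynomial with parameter $1/\theta$, normalized by $\varphi_\lambda(1,\dots,1)=1$. Extend it to signatures $\lambda_1\ge\dots\ge\lambda_r$ by $\varphi_{\lambda+(1^r)}=x_1\cdots x_r\,\varphi_\lambda$. The number $\dim F_\lambda$ is invariant under this shift and extends in the same way.

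We regard $\varphi_\lambda$ as a function of $z\in\g_1$ by taking for the $x_i$ the squared singular values of $z$. Then \cite{FK1,FK2}
\begin{equation}\label{kernel}
H(z,z)=\prod_{i=1}^r(1+x_i),\qquad
K_\lambda(z,z)=\frac{\dim F_\lambda}{(\kappa)_\lambda}\,\varphi_\lambda .
\end{equation}
On the torus $|x_i|=1$, the $\varphi_\lambda$ are orthogonal for the probability density proportional to $\prod_{i<l}|x_i-x_l|^{2\theta}$. Their squared norms are $1/\dim F_\lambda$.

Put $y_i=\mu_i-i\theta$. For $J\subset\{1,\dots,r\}$ let $1_J$ be its indicator vector. The Pieri formula \cite[Ch.~VI]{Mac} reads
\begin{equation}\label{pieri}
\begin{gathered}
\prod_{i=1}^r\frac{1+x_i}2\;\varphi_\mu=\sum_Jp(\mu,\mu+1_J)\,\varphi_{\mu+1_J},\\
p(\mu,\mu+1_J)=2^{-r}\prod_{i\in J,\ l\notin J}\frac{y_i-y_l+\theta}{y_i-y_l}.
\end{gathered}
\end{equation}
The coefficient vanishes unless $\mu+1_J$ is a signature. On the torus, the complex conjugate of $\prod_i(1+x_i)$ is $\prod_ix_i^{-1}(1+x_i)$. Orthogonality therefore gives, for the $k$th power of the kernel $p$,
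\begin{equation}\label{reverse}
\dim F_\mu\;p^k(\mu,\lambda)=\dim F_\lambda\;p^k\bigl(\lambda,\mu+(k^r)\bigr).
\end{equation}

\begin{lemma}\label{le:walk}
The kernel $p$ is a Markov kernel on signatures with the following properties.
\begin{enumerate}
\item[(i)] The size $|J|$ of a step has law $\mathrm{Bin}(r,\frac12)$, whatever the current state.
\item[(ii)] Every step that leads to a signature has probability at least $c(r,\theta)>0$.
\item[(iii)] Start from equal parts and condition on the sizes of $T$ steps. Then $\lambda_1-\lambda_r\le T^{2/3}$ at all times, with probability tending to $1$ as $T\to\infty$, uniformly in the sizes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), separate the degrees in \eqref{pieri} and set all $x_i=1$.

For (ii), the factors in \eqref{pieri} with $i<l$ exceed $1$. Those with $i>l$ equal $1-\theta/(\mu_l-\mu_i+(i-l)\theta)$. For a step leading to a signature, this is at least $\min(\frac12,\frac1{1+\theta})$.

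For (iii), let $\bar y$ be the mean of the $y_i$ and consider
\[
\sum_{|J|=j}p(\mu,\mu+1_J)\sum_{i\in J}(y_i-\bar y).
\]
This is a symmetric rational function of $y$ with at most simple poles along $y_i=y_l$, hence a polynomial. It has degree at most $1$ and is invariant under a common shift of the $y_i$. It is therefore constant.

It follows that $Q=\sum_i(y_i-\bar y)^2$ has conditional drift bounded by a constant $C$. So $Q_t+C(T-t)$ is a nonnegative supermartingale. The maximal inequality gives $\Pr(\max_tQ_t\ge T^{5/4})=O(T^{-1/4})$, which proves (iii).
\end{proof}

\end{document}
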